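# Foliated surfaces of slope less than one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slope of a foliation of general type on a surface is the ratio $c_1^2/\chi$ of two of its Chern numbers. It is at least 2 when the foliation has a rational first integral, and Lü and Tan proposed that it is always at least 1. We disprove this with an explicit foliation of slope $12/41$ on a rational surface, and show that there are infinitely many counterexamples up to birational equivalence.

## 1. Introduction

This paper disproves the slope inequality proposed by Lü and Tan for holomorphic foliations on surfaces. Let

- $S$ be a smooth complex projective surface;
- $\mathcal F$ be a **relatively minimal** foliation on $S$: its singularities are reduced, and no invariant $(-1)$-curve contracts to a regular point or a reduced singularity;
- $K_{\mathcal F}$ be its canonical divisor, assumed big, with Zariski decomposition $K_{\mathcal F}=P+N$.

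A foliation is **of general type** if it has such a birational model. The model is then unique [Br, Ch. 5].

If a local generator of $\mathcal F$ has eigenvalues $\mu_1,\mu_2$ at a singular point $p$, put
$$
\beta_p=\begin{cases}\dfrac1{kl}&\text{if }\mu_1/\mu_2=-k/l\text{ with }k,l\text{ coprime positive integers},\\[4pt] 0&\text{otherwise.}\end{cases}
$$
The **Chern numbers** of Lü and Tan [LT] are given by
$$
c_1^2(\mathcal F)=P^2,\qquad c_2(\mathcal F)=\sum_{p\notin\operatorname{Supp}N}\beta_p,\qquad 12\chi(\mathcal F)=c_1^2(\mathcal F)+c_2(\mathcal F),
$$
and the **slope** is $\lambda(\mathcal F)=c_1^2(\mathcal F)/\chi(\mathcal F)$. For any other model, these numbers are computed on the relatively minimal one.

### 1.1. Background

Suppose $\mathcal F$ comes from a non-isotrivial fibration of genus $g\ge2$. Then $c_1^2$, $c_2$ and $\chi$ are the degrees, on the base curve, of the kappa, boundary and Hodge classes of $\overline M_g$ [LT]. The inequality of Xiao [Xi] and Cornalba–Harris [CH] gives
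$$\lambda(\mathcal F)\ge 4-4/g\ge2 .$$
Lü and Tan used this in Poincaré's problem: a foliation of slope below 2 has no rational first integral. They constructed one of slope $12/7$ [LT, Example 7.1], which is the smallest value we know of in the literature. They asked for the sharp lower bound in general, and put forward the following as their guess.

**Conjecture** (Lü–Tan [LT, §1]). *Every foliation of general type on a surface has $\lambda(\mathcal F)\ge1$. Equivalently, $c_2(\mathcal F)\le 11\,c_1^2(\mathcal F)$.*

A related question of Hacon and Langer [HL] asks for a lower bound on the volume $c_1^2$ itself. The sharp bound is $1/6$ when $K_{\mathcal F}$ has a section [GHL], and $1/15$ for hyperelliptic fibrations [LZ]. Our examples combine a small volume with singular points of eigenvalue ratio $-1$, or with resonant nodes.

### 1.2. Outline

Let $x_0,x_1,x_2,x_3$ be coordinates of weights $2,3,4,5$ on $\mathbb P(2,3,4,5)$. The differential equation $x''''=4xx''+b\,x'^2$ corresponds to the vector field
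$$
v=x_1\partial_0+x_2\partial_1+x_3\partial_2+(4x_0x_2+bx_1^2)\,\partial_3 .
$$
For the following values of $b$, it has a polynomial first integral $I_d$ of weight $d$:
$$
\begin{aligned}
b&=2:& I_8&=x_1x_3-\tfrac12x_2^2-2x_0x_1^2,\\
b&=-1:& I_{10}&=x_3^2-4x_0x_2^2+2x_1^2x_2,\\
b&=-3:& I_{12}&=x_0x_3^2-x_1x_2x_3+\tfrac13x_2^3-\tfrac14(4x_0x_2-3x_1^2)^2 .
\end{aligned}
$$
So $v$ induces a foliation $\mathcal F_d$ on the surface $X_d=\{I_d=0\}\subset\mathbb P(2,3,4,5)$.

**Theorem A** (Three counterexamples, §4). *The surfaces $X_d$ are rational, and the foliations $\mathcal F_d$ are of general type, with the following invariants.*

| $d$ | $c_1^2$ | $c_2$ | $\chi$ | $\lambda$ |
|:-:|:-:|:-:|:-:|:-:|
| 8 | $1/15$ | $1$ | $4/45$ | $3/4$ |
| 10 | $1/12$ | $2$ | $25/144$ | $12/25$ |
| 12 | $1/10$ | $4$ | $41/120$ | $12/41$ |

*All singularities on their relatively minimal models are non-degenerate.*

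In particular, $\mathcal F_{12}$ has $c_2=40\,c_1^2$. Excluding finitely many foliations does not repair the conjecture:

**Theorem B** (Infinitely many counterexamples, §5). *For every $n\ge4$ there is a foliation $\mathcal G_n$ of general type on a rational surface with*
$$
c_1^2(\mathcal G_n)=\frac1{15},\qquad \frac34<\lambda(\mathcal G_n)\le\frac{12n}{16n-15}<1 .
$$
*Hence the slope takes infinitely many values below 1.*

In §2 we show how to read off the Chern numbers from a singular model on which $K_{\mathcal F}$ is ample. In §3 we construct such models from fourth-order equations.

We do not determine the infimum of all slopes, nor whether it is positive. Theorem A shows that it is at most $12/41$.

### 1.3. Notation

A singularity of a foliation on a smooth surface is **non-degenerate** if both eigenvalues are non-zero. It is **reduced** if some eigenvalue is non-zero and the ratio of the two is not a positive rational number. We write $C_n$ for a cyclic group of order $n$. The volume and the Zariski decomposition are taken for $\mathbb Q$-divisors.

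## 2. Local contributions

We need three kinds of special points. All of them occur in McQuillan's classification of canonical foliation singularities [McQ]. We give the resolutions in full, because we need their eigenvalues.

**Definition 2.1.** Let $X$ be a normal surface with a foliation. A point of $X$ is

- **terminal** if it is the quotient of a regular foliation on $(\mathbb C^2,0)$ by a non-trivial cyclic group acting freely away from $0$;
- **dihedral of length** $\delta\ge1$ if it is the quotient of $(\Sigma,u)$ by an involution $\iota$, where
  - $\Sigma\subset(\mathbb C^3,0)$ is a surface singularity of type $A_{2\delta-1}$,
  - $u$ is a vector field on $(\mathbb C^3,0)$, tangent to $\Sigma$, whose linear part has trace zero and is not nilpotent,
  - $\iota$ acts freely on $\Sigma\setminus\{0\}$, and $\iota_*u=-u$;
- a **resonant node of order** $n\ge2$ if $X$ is smooth there and the foliation is generated by $s\partial_s+(nt+s^n)\partial_t$ in some coordinates $s,t$.

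**Lemma 2.2** (Terminal points). *Let $\pi$ be the minimal resolution of a terminal point. The induced foliation $\mathcal F'$ has only reduced non-degenerate singularities, all on the exceptional divisor. Moreover, $K_{\mathcal F'}=\pi^*K_{\mathcal F}+N$, where $N$ has positive coefficient along every exceptional curve.*

*Proof.* By averaging, choose coordinates $s,t$ which are eigenfunctions of the group $C_n$, such that the foliation is $ds=0$. The resolution is toric. In each toric chart, the first integral $s^n$ is a monomial, and it vanishes on every exceptional curve. So the singularities of $\mathcal F'$ are the crossings of the divisor $s^n=0$, and their eigenvalue ratios are negative rational numbers.

The vector field $t\partial_t$ generates $\mathcal F'$ at the generic point of each exceptional curve $E$. Hence the original generator $\partial_t$ has a pole of order $\frac1n\operatorname{ord}_E(t^n)>0$ along $E$. This is the coefficient of $E$ in $N$. ∎

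**Lemma 2.3** (Dihedral points). *A dihedral point of length $\delta$ has a partial resolution $\pi$ with $K_{\mathcal F'}=\pi^*K_{\mathcal F}$, whose only special points are*

1. *$\delta$ smooth points of the surface at which $\mathcal F'$ has eigenvalue ratio $-1$;*
2. *two terminal points, each with group $C_2$.*

*After the latter are resolved, every exceptional curve is a $(-2)$-curve.*

*Proof.* *Step 1: lifting to $\mathbb C^2$.* Put $n=2\delta$, and write $\Sigma=\mathbb C^2/C_n$, where a generator acts on coordinates $(s,t)$ by $(\zeta,\zeta^{-1})$. The map $\mathbb C^2\setminus\{0\}\to\Sigma\setminus\{0\}$ is the local universal cover. So $u$ lifts to a $C_n$-invariant vector field $\tilde u$, which necessarily vanishes at $0$. Likewise $\iota$ lifts to an automorphism $\tau$ that normalises $C_n$, with $\tau^2\in C_n$.

Let $\mu_1,\mu_2$ be the eigenvalues of $\tilde u$. If $n>2$, its linear part is diagonal, as it commutes with $C_n$. If $n=2$, we may choose $s,t$ to make it triangular. The cotangent space of $\Sigma$ at $0$ has basis $s^n,t^n,st$. Hence the linear part of $u$ has eigenvalues
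$$n\mu_1,\qquad n\mu_2,\qquad \mu_1+\mu_2 .$$
These have sum zero and are not all zero, so $\mu_2=-\mu_1\neq0$.

*Step 2: adapted coordinates.* Such a singularity has exactly two separatrices, and they are smooth and transverse [Br, Ch. 1]. The group $C_n$ preserves each of them. Since $\tau_*\tilde u=-\tilde u$, the map $\tau$ exchanges them.

Replace $s$ by an equation of one separatrix which is a $\zeta$-eigenfunction, and put $t=\tau^*s$. Then $t$ is a $\zeta^{-1}$-eigenfunction, and $\tau^*t=\gamma s$ for a constant $\gamma$. Thus $\tau^2$ is the scalar $\gamma$. As $\tau^2\in C_n$, we have $\gamma=\pm1$. If $\gamma=1$, then $\tau$ fixes the line $s=t$, and $\iota$ fixes a curve. Therefore
$$
\tau^*s=t,\qquad\tau^*t=-s,\qquad \tilde u=A\,s\partial_s-B\,t\partial_t,
$$
where $A,B$ are $C_n$-invariant functions with $A(0)=B(0)\ne0$.

*Step 3: resolving $\Sigma$.* The minimal resolution $\Sigma'$ has a chain of $n-1$ exceptional $(-2)$-curves. It is covered by $n$ charts, with coordinates
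$$
a_j=\frac{s^{j+1}}{t^{n-j-1}},\qquad b_j=\frac{t^{n-j}}{s^j}\qquad(0\le j\le n-1).
$$
In the $j$th chart,
$$
\tilde u=\bigl((j+1)A+(n-j-1)B\bigr)\,a_j\partial_{a_j}-\bigl(jA+(n-j)B\bigr)\,b_j\partial_{b_j}.
$$
Both brackets equal $nA(0)$ on the exceptional divisor. So the lifted field vanishes exactly at the $n$ origins of the charts, with eigenvalue ratio $-1$ at each. In particular, it generates the induced foliation.

*Step 4: the quotient.* The involution induced by $\tau$ on $\Sigma'$ exchanges charts $j$ and $n-1-j$. As $n$ is even, it permutes the $n$ singular points freely, and the only exceptional curve it preserves is the middle one.

Away from the two singular points on that curve, $z=(s/t)^\delta$ and $w=st$ are coordinates. The involution is
$$(z,w)\mapsto\bigl((-1)^\delta/z,\,-w\bigr).$$
It has two isolated fixed points, and the foliation is regular at both. Hence $\Sigma'/\iota\to\Sigma/\iota$ is the required partial resolution.

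The image of the middle curve has self-intersection $-1$. Resolving the two $A_1$-points on it changes this to $-1-\frac12-\frac12=-2$. The other exceptional curves are also $(-2)$-curves. ∎

**Lemma 2.4** (Resonant nodes). *A resonant node of order $n$ becomes reduced after $n$ blow-ups, with $K_{\mathcal F'}=\pi^*K_{\mathcal F}$. The sum of $\beta_p$ over the resulting singularities is $1-1/n$. The only exceptional $(-1)$-curve is the last one, and it contracts to a non-reduced singularity.*

*Proof.* For $1\le j\le n$, put $t=s^jt_j$. The vector field becomes
$$s\partial_s+\bigl((n-j)t_j+s^{n-j}\bigr)\partial_{t_j}.$$
For $j<n$, its only zero is the origin, which is non-reduced and is blown up next. For $j=n$, it has no zero.

The $j$th exceptional curve has one point outside this chart. There the field has an isolated zero with eigenvalues $n-j+1$ and $-(n-j)$. These $n$ singularities are reduced. The last one is a saddle-node, with $\beta_p=0$. The others contribute
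$$\sum_{k=2}^n\frac1{k(k-1)}=1-\frac1n. \qquad\blacksquare$$

**Proposition 2.5** (Chern numbers from an ample model). *Let $\mathcal F$ be a foliation on a normal projective surface $X$, with $K_{\mathcal F}$ an ample $\mathbb Q$-Cartier divisor. Suppose that every singular point of $X$ or of $\mathcal F$ is in the table below. Then $\mathcal F$ is of general type, $c_1^2(\mathcal F)=K_{\mathcal F}^2$, and $c_2(\mathcal F)$ is the sum of the listed contributions.*

| Point | Contribution to $c_2$ |
|:--|:-:|
| terminal | $0$ |
| dihedral of length $\delta$ | $\delta$ |
| resonant node of order $n$ | $1-1/n$ |
| reduced singularity $p$ at a smooth point of $X$ | $\beta_p$ |

*Proof.* Let $\pi:(S,\mathcal F')\to(X,\mathcal F)$ be the resolution given by the three lemmas. Then $\mathcal F'$ is reduced, and
$$K_{\mathcal F'}=\pi^*K_{\mathcal F}+N .$$
Here $N$ is effective. Its support consists of the curves over the terminal points, including those created in Lemma 2.3. Since $\pi^*K_{\mathcal F}$ is nef and $N$ is exceptional, this is the Zariski decomposition.

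It remains to check relative minimality. Suppose that an invariant $(-1)$-curve $R$ contracts to a regular point or a reduced singularity. Then $K_{\mathcal F'}\cdot R$ is $-1$ or $0$, respectively. As $K_{\mathcal F}$ is ample, $R$ must be $\pi$-exceptional. The only $\pi$-exceptional $(-1)$-curves are those of Lemma 2.4, and they contract to non-reduced singularities. So no such $R$ exists. ∎

## 3. Surfaces from fourth-order equations

On $\mathbb C^4$, consider the vector fields
$$
\begin{aligned}
v&=x_1\partial_0+x_2\partial_1+x_3\partial_2+(ax_0x_2+bx_1^2+cx_0^3)\,\partial_3,\\
\varepsilon&=2x_0\partial_0+3x_1\partial_1+4x_2\partial_2+5x_3\partial_3 .
\end{aligned}
$$
The field $v$ raises weights by 1, and $\varepsilon$ generates the weighted $\mathbb C^*$-action. Equations of this shape are classical in Painlevé analysis; see for example [Co].

If $v=\mu\varepsilon$ at a point $x\ne0$, then
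$$
x=x_0\cdot(1,\,2\mu,\,6\mu^2,\,24\mu^3),\qquad cx_0^2+(6a+4b)\mu^2x_0=120\mu^4. \tag{3.1}
$$
If $\mu=0$, then $c=0$ and $x$ lies on the $x_0$-axis. Otherwise the $\mathbb C^*$-action lets us take $\mu=1$, and there are at most two choices for $x_0$. So these points form a finite set $Z\subset\mathbb P(2,3,4,5)$.

**Proposition 3.1.** *Let $I$ be weighted homogeneous of weight $d$, with $v(I)=0$. Suppose that*

1. *the partial derivatives of $I$ have no common zero on $\{x_0=0\}$ other than the origin;*
2. *$I$ does not vanish identically on the plane $x_1=x_3=0$.*

*Then $X=\{I=0\}\subset\mathbb P(2,3,4,5)$ is a normal surface, and $v$ induces a foliation $\mathcal F$ on it with*
$$K_{\mathcal F}=\mathcal O_X(1),\qquad K_{\mathcal F}^2=\frac d{120}.$$
*Every singular point of $X$ or of $\mathcal F$ outside $Z$ is terminal.*

*Proof.* Let $Y\subset\mathbb C^4$ be the cone $I=0$. The critical locus of $I$ is invariant under $\mathbb C^*$ and under the flow of $v$. By (1), its image in $\mathbb P(2,3,4,5)$ misses an ample divisor, so this image is finite. Hence $v$ is tangent to the $\mathbb C^*$-orbit at each non-zero critical point, and the image lies in $Z$. In particular $Y$ is smooth in codimension 1, so $Y$ and $X$ are normal.

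The non-zero points with non-trivial stabiliser lie on the $x_1$-axis, the $x_3$-axis and the plane $x_1=x_3=0$. By (2), they give finitely many points of $X$.

Take $y\in Y$ with $x_i(y)\ne0$. Near the image of $y$, the surface $X$ is the quotient of the slice $Y\cap\{x_i=x_i(y)\}$ by the cyclic stabiliser of $y$. This group acts freely on a punctured neighbourhood of $y$ in the slice. On the slice, the foliation is generated by
$$
v-\frac{v(x_i)}{\varepsilon(x_i)}\,\varepsilon. \tag{3.2}
$$
If $y$ does not lie over $Z$, the slice is smooth and this field does not vanish. This proves the last claim.

It also shows that the map $\mathcal O_X(-1)\to T_X$ defined by $v$ has no zeros in codimension 1. So $K_{\mathcal F}=\mathcal O_X(1)$, whose square is $d/(2\cdot3\cdot4\cdot5)$. ∎

## 4. Three counterexamples

We now prove Theorem A. Thus $a=4$, $c=0$, and $(d,b)$ is $(8,2)$, $(10,-1)$ or $(12,-3)$.

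### 4.1. The first integrals

Write $x_4=v(x_3)=4x_0x_2+bx_1^2$. Then
$$
v(I_8)=x_1(x_4-4x_0x_2-2x_1^2)=0,\qquad v(I_{10})=2x_3(x_4-4x_0x_2+x_1^2)=0 .
$$
For $b=-3$, the last term of $I_{12}$ is $-\frac14x_4^2$, and $v(x_4)=4x_0x_3-2x_1x_2$. So
$$
v(I_{12})=(x_1x_3^2+2x_0x_3x_4)-(x_2^2x_3+x_1x_3^2+x_1x_2x_4)+x_2^2x_3-x_4(2x_0x_3-x_1x_2)=0 .
$$

On $\{x_0=0\}$, the gradients are
$$
\begin{aligned}
\nabla I_8&=(-2x_1^2,\ x_3,\ -x_2,\ x_1),\\
\nabla I_{10}&=(-4x_2^2,\ 4x_1x_2,\ 2x_1^2,\ 2x_3),\\
\nabla I_{12}&=(x_3^2+6x_1^2x_2,\ -x_2x_3-9x_1^3,\ x_2^2-x_1x_3,\ -x_1x_2).
\end{aligned}
$$
Each vanishes only at the origin. For the last one, $x_1x_2=0$ forces $x_3=0$, and then $x_1=x_2=0$. Condition (2) of Proposition 3.1 is clear, so the proposition applies.

By (3.1), the set $Z$ has two points,
$$
o=(1,0,0,0),\qquad p=\alpha\cdot(1,2,6,24),\quad\text{where }\alpha=\frac{30}{6+b}=\frac{15}4,\ 6,\ 10 .
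$$
Both lie on $X_d$. This is clear for $o$. At $p$ we have $d\cdot I_d=\varepsilon(I_d)=v(I_d)=0$.

### 4.2. The point $p$

The computation here is that of the Kowalevski exponents. Yoshida [Yo] observed that the weight of a first integral appears among them.

**Lemma 4.1.** *The surface $X_d$ is smooth at $p$, and $\mathcal F_d$ has a non-degenerate singularity there with non-real eigenvalue ratio.*

*Proof.* The derivative $\partial I_d/\partial x_3$ at $p$ is $2\alpha$, $48\alpha$ or $36\alpha^2$, so it is non-zero. The stabiliser of $p$ is trivial. Hence $X_d$ is smooth at $p$.

The field $w=v-\varepsilon$ vanishes at $p$, with linear part
$$
M=\begin{pmatrix}-2&1&0&0\\0&-3&1&0\\0&0&-4&1\\24\alpha&4b\alpha&4\alpha&-5\end{pmatrix}.
$$
Using $b\alpha=30-6\alpha$, we find that its characteristic polynomial is
$$
(r-1)\bigl(r^3+15r^2+(86-4\alpha)r+120\bigr)=(r-1)(r+d)\,q_d(r),
$$
where
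$$q_8=r^2+7r+15,\qquad q_{10}=r^2+5r+12,\qquad q_{12}=r^2+3r+10 .$$

The vector $\varepsilon(p)=2\alpha\,(1,3,12,60)$ is an eigenvector of $M$ with eigenvalue 1. Since $w(I_d)=-d\cdot I_d$, the map $M$ preserves $T_pY$ and acts by $-d$ on $\mathbb C^4/T_pY$. By (3.2), the linear part of the foliation is the map induced by $M$ on $T_pX_d=T_pY/\langle\varepsilon(p)\rangle$. So its eigenvalues are the roots of $q_d$.

These roots are complex conjugate, with non-zero real and imaginary parts. Their ratio is therefore not real. ∎

### 4.3. The point $o$

**Lemma 4.2.** *The point $o$ is dihedral, of length $\delta=1,2,4$ for $d=8,10,12$ respectively.*

*Proof.* Take the slice $x_0=1$. The stabiliser of $o$ is generated by
$$\iota(x_1,x_2,x_3)=(-x_1,x_2,-x_3).$$
It acts freely on $\Sigma\setminus\{0\}$, where $\Sigma$ is the germ of $I_d(1,x_1,x_2,x_3)=0$. The field (3.2) is
$$
u=\bigl(x_2-\tfrac32x_1^2\bigr)\partial_1+(x_3-2x_1x_2)\,\partial_2+\bigl(4x_2+bx_1^2-\tfrac52x_1x_3\bigr)\partial_3 .
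$$
It satisfies $\iota_*u=-u$, and its linear part has eigenvalues $0,2,-2$.

It remains to identify $\Sigma$. Put $h=4x_2-3x_1^2$. On $x_0=1$ we have
$$
\begin{aligned}
I_8&=-\tfrac12x_2^2+x_1\,(x_3-2x_1),\\
I_{10}&=x_3^2-2x_2\,(2x_2-x_1^2),\\
I_{12}&=\bigl(x_3-\tfrac12x_1x_2\bigr)^2+\tfrac1{12}\,h\,(x_2^2-3h).
\end{aligned}
$$
In each case, $\Sigma$ is a double plane branched along two smooth curves. If the curves have intersection multiplicity $\delta$, the singularity is of type $A_{2\delta-1}$.

For $d=8$ and $d=10$, the multiplicity is visibly 1 and 2. For $d=12$, the curve $h=0$ is parametrised by $x_1$, and $x_2^2-3h$ restricts to $\frac9{16}x_1^4$ on it. So the multiplicity is 4. ∎

### 4.4. Proof of Theorem A

By Proposition 3.1 and the two lemmas, Proposition 2.5 applies to $X_d$. The point $p$ and the terminal points contribute nothing to $c_2$. Hence
$$
c_1^2(\mathcal F_d)=\frac d{120},\qquad c_2(\mathcal F_d)=\delta,\qquad\lambda(\mathcal F_d)=\frac{12d}{d+120\delta},
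$$
which gives the table. The singularities on the relatively minimal model are non-degenerate by Lemmas 2.2, 2.3 and 4.1.

Finally, $X_d$ has quotient singularities, and $-K_{X_d}=\mathcal O(14-d)$ is ample by adjunction. So $X_d$ is a log del Pezzo surface, and is rational. ∎

**Remark 4.3.** The Baum–Bott formula gives a check on these computations. The normal sheaf of $\mathcal F_d$ is $K_{\mathcal F_d}-K_{X_d}=\mathcal O(15-d)$, and its square is $\frac{49}{15}$, $\frac{25}{12}$ or $\frac9{10}$. These are the values of $\operatorname{trace}^2/\det$ at $p$, read off from $q_d$. The points of eigenvalue ratio $-1$ contribute zero.

## 5. An infinite family

We deform $\mathcal F_8$. Fix $n\ge4$, and put
$$
\theta=1-\frac{49n}{15(n+1)^2}\in(0,1),\qquad b=\tfrac{15}8(1+\theta),\qquad a=2b,\qquad c=-\tfrac{15}2\theta .
$$
The field $v$ of §3 has the energy integral
$$I=x_1x_3-\tfrac12x_2^2-bx_0x_1^2-\tfrac14cx_0^4 .$$
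On $\{x_0=0\}$ its gradient is $(-bx_1^2,x_3,-x_2,x_1)$, so Proposition 3.1 applies with $d=8$. Let $\mathcal G_n$ be the resulting foliation on $X=\{I=0\}$.

### 5.1. Singular points

Since $c\neq0$, the set $Z$ lies in $\{x_0x_1\ne0\}$. The functions
$$s=1-\frac{x_0^3}{x_1^2},\qquad y=3-\frac{2x_0x_2}{x_1^2}$$
identify this open part of $X$ with $\{(s,y):s\ne1\}$. In particular, $X$ is rational. Eliminating $x_3$ by $I=0$, we get
$$
-\frac{4x_0}{x_1}\,v=4(1-s)y\,\partial_s+\bigl(14y-3y^2-15s(1-\theta+\theta s)\bigr)\partial_y. \tag{5.1}
$$
Its zeros with $s\neq1$ are $p_1=(0,0)$ and $p_2=(1-1/\theta,\,0)$. The linear part has trace 14 at both.

At $p_2$, the determinant is $-60(1-\theta)/\theta<0$. So the eigenvalue ratio is $-\rho$ for a real $\rho\ge1$, and $p_2$ is reduced. We have
$$
\rho+\frac1\rho=2+\frac{49\,\theta}{15(1-\theta)}=n+\frac1n+\frac{11}{15}.
$$
Hence $\rho>n$, which gives
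$$0\le\beta_{p_2}<1/n. \tag{5.2}$$

At $p_1$, the determinant is $60(1-\theta)$, so the eigenvalues are $\frac{14}{n+1}$ and $\frac{14n}{n+1}$. By the Poincaré–Dulac theorem [Br, Ch. 1], $p_1$ is either linearisable or a resonant node of order $n$.

### 5.2. The resonance

**Lemma 5.1.** *The point $p_1$ is not linearisable.*

*Proof.* Suppose it is. Then there is a smooth invariant curve tangent to the eigenline of the smaller eigenvalue. It has the form
$$y=\frac7{2(n+1)}\,E(s),\qquad E=\sum_{k\ge1}e_ks^k,\qquad e_1=1 .$$
By (5.1), invariance means
$$
E\cdot\bigl(4(n+1)-4(1-s)E'-3E\bigr)=4ns+Bs^2,\qquad B=\tfrac{60}{49}(n+1)^2-4n .
$$
The second factor on the left is $4n-\sum_{j\ge1}d_js^j$, where
$$d_j=4(j+1)e_{j+1}-(4j-3)e_j .$$

The coefficient of $s^2$ gives $4(n-2)e_2=B-1$. Since
$$B-1\ge\tfrac65(n+1)^2-4n-1\ge\tfrac65n(n-2),$$
we obtain
$$e_2\ge\tfrac3{10}n,\qquad d_1=8e_2-1>0. \tag{5.3}$$
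For $k\ge3$, the coefficient of $s^k$ gives
$$
4(n-k)\,e_k=R_k,\qquad\text{where}\quad R_k=\sum_{j=1}^{k-2}d_je_{k-j}-(4k-7)e_{k-1}. \tag{5.4}
$$
In particular, $e_2,\dots,e_{n-1}$ are real. We prove by induction that
$$
R_k>4(n-k)\,\frac{4k-7}{3k}\,e_{k-1}\qquad(3\le k\le n). \tag{5.5}
$$
For $k<n$, (5.4) and (5.5) give $3ke_k>(4k-7)e_{k-1}$. So at each such step we also get
$$e_k>0,\qquad d_{k-1}>ke_k. \tag{5.6}$$

For $k=3$, (5.3) gives
$$R_3=(8e_2-6)e_2\ge\bigl(\tfrac{12}5n-6\bigr)e_2>\tfrac{20}9(n-3)\,e_2,$$
which is (5.5).

Now let $4\le k\le n$. By (5.3) and (5.6), all terms of the sum in (5.4) are positive. Keeping only those with $j=1$ and $j=k-2$, we get
$$
R_k\ge\bigl((k+7)e_2-4k+6\bigr)e_{k-1}\ge\bigl(\tfrac3{10}n(k+7)-4k+6\bigr)e_{k-1}.
$$
Moreover,
$$
\tfrac3{10}n(k+7)-4k+6-4(n-k)\frac{4k-7}{3k}=\frac{3k^2-19k+60}{10}+(n-k)\,\frac{9k^2-97k+280}{30k}.
$$
Both quadratics on the right have negative discriminant, so this expression is positive. This proves (5.5).

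For $k=n$, (5.5) says that $R_n>0$, while (5.4) says that $R_n=0$. This is a contradiction. ∎

### 5.3. Proof of Theorem B

By Lemma 5.1, $p_1$ is a resonant node of order $n$. By Proposition 3.1, all singular points other than $p_1$ and $p_2$ are terminal. Proposition 2.5 and (5.2) give
$$
c_1^2(\mathcal G_n)=\frac1{15},\qquad 1-\frac1n\le c_2(\mathcal G_n)=1-\frac1n+\beta_{p_2}<1 .
$$
As $\lambda(\mathcal G_n)=12/(1+15c_2(\mathcal G_n))$, the stated bounds follow. The slopes are greater than $3/4$ and tend to $3/4$, so infinitely many of them are distinct. ∎
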